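\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rt}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\parent}[1]{#1^{-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Speed and fluctuations of ERRW on trees]{Speed and fluctuations of edge-reinforced random walks with arbitrary monotone weights on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

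\begin{document}

\begin{abstract}
We consider the edge-reinforced random walk on the $b$-regular tree, $b\ge2$, in which an edge crossed $k$ times has weight $w(k)$. The sequence $w$ is only assumed to be monotone, so in general the walk has no representation through an i.i.d.\ random environment. For transient walks we give explicit necessary and sufficient conditions for positive speed and for the functional central limit theorem (FCLT). When $w(k)/k$ has a limit in $(0,\infty]$ we also find the limit laws that replace the FCLT. The proofs show that a long wait between regenerations is caused by a single edge. In the second part we give necessary and sufficient conditions for nondecreasing concave weights on every supercritical Galton--Watson tree of finite mean. In particular, sublinear concave reinforcement yields a positive speed and a FCLT in the whole transient phase.
\end{abstract}

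\maketitle

\section{Introduction}

An Edge-Reinforced Random Walk (ERRW) chooses its next edge with probability proportional to a weight $w(k)$, where $k$ is the number of earlier crossings of that edge. Linear weights were introduced by Coppersmith and Diaconis \cite{CD}, and general ones by Davis \cite{Dav}. On $\Z$, limit theorems are known for wide classes of monotone weights; see T\'oth \cite{Toth} and the recent paper \cite{KMMP}. On trees the walk may be transient, and one asks how fast it escapes and how its height fluctuates.

These questions have been studied mainly for two families of weights. For once-reinforcement on a regular tree, Durrett, Kesten and Limic \cite{DKL} proved transience, positive speed and a functional central limit theorem (FCLT). For $w(k)=1+\Delta k$, Pemantle \cite{Pem} represented the process as a random walk in an i.i.d.\ environment and located its phase transition. For $\Delta=1$ on the $b$-regular tree, Collevecchio \cite{Coll06a} proved a law of large numbers and a central limit theorem when $b\ge70$; he also gave a sufficient condition for the law of large numbers with other weights. A\"id\'ekon \cite{Aid} obtained positive speed for $\Delta=1$ and all $b\ge2$. Collevecchio, Takei and Uematsu \cite{CTU} proved the FCLT for transient walks with $\Delta<b/4$, and for $\Delta=1$, $b=4$. Qian and Xiao \cite{QX} characterized positive speed for linear weights on Galton--Watson trees, under a moment condition on the offspring law. The environment used in these works comes from the exchangeability of P\'olya urns, which fails for general $w$.

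We determine exactly when the speed is positive and when the FCLT holds, for every monotone $w$ on every regular tree. In the second part of the paper we do the same for nondecreasing concave $w$ on Galton--Watson trees, where the traps need not be local.

Let $\Gcal$ be a Galton--Watson tree with root $\rt$. Its offspring law $(p_n)_{n\ge0}$ has generating function $f$ and mean $m\in(1,\infty)$. The case $p_b=1$, with $b\ge2$, is the \emph{$b$-regular tree}. We write $\parent x$ for the parent of $x$ and $|x|$ for its level, and we give $\rt$ an extra parent $\parent\rt$ at level $-1$.

Fix $w\colon\Z_+\to(0,\infty)$. The walk $\bX=(X_n)_{n\ge0}$ starts at $\rt$. At each step it crosses an incident edge, chosen with probability proportional to $w(k)$, where $k$ counts the previous crossings of that edge in both directions. We regard the edge $\{\parent\rt,\rt\}$ as crossed once at time $0$. This convention has no effect on the results (Remark~\ref{rem:root}). The measure $\bP$ averages over the tree and the walk. Limit theorems are stated conditionally on $\Gcal$ being infinite.

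\begin{mdframed}
\noindent{\bf Assumption A.} Throughout, $w$ is nondecreasing or nonincreasing, $\sum_k1/w(k)=\infty$, and $\bX$ is transient with positive probability.
\end{mdframed}

On a regular tree the second requirement follows from the other two, since otherwise the walk is eventually confined to one edge \cite{LT}. A sufficient condition for transience is $m>1+w(1)/w(0)$ (Remark~\ref{rem:root}). Thus every monotone $w$ with $\sum_k1/w(k)=\infty$ satisfies Assumption A on regular trees of large enough degree.

Under Assumption A, $|X_n|/n$ converges a.s.\ to a constant $v\ge0$, called the \emph{speed} (Proposition~\ref{prop:reduce}). We say that \emph{the FCLT holds} if, for some $\sigma\in(0,\infty)$,
\begin{equation}\label{eq:fclt}
\left(\frac{|X_{\lfloor nt\rfloor}|-vnt}{\sigma\sqrt n}\right)_{t\in[0,1]}\Rightarrow (W_t)_{t\in[0,1]}
\end{equation}
in the Skorokhod topology, where $W$ is a standard Brownian motion.

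Set $A(k):=\sum_{j=0}^{k-1}1/w(2j)$ and
\begin{equation}\label{eq:q}
q(k):=A(k)^r\prod_{j=1}^{k-1}\frac{w(2j-1)}{w(2j-1)+b\,w(0)}\cdot\frac{w(2j)}{w(2j)+w(1)+(b-1)w(0)} .
\end{equation}
The product is the probability that a walk which has just visited two new vertices in a row makes $k-1$ round trips along the last edge. The exponent $r$ accounts for ties among the first weights. If $w$ is bounded, $r:=0$. Otherwise $r:=(2b-1)r_0+r_1$, where
\[
r_0:=\#\{j\ge1\colon w(2j)=w(0)\},\qquad r_1:=\#\{j\ge1\colon w(2j+1)=w(1)\}.
\]
In particular $r=0$ when $w$ is strictly monotone.

\begin{theorem}[Speed and FCLT]\label{thm:main}
On the $b$-regular tree, under Assumption A,
\[
v>0\iff\sum_kq(k)<\infty,\qquad\text{the FCLT holds}\iff\sum_kk\,q(k)<\infty .
\]
\end{theorem}

Both series converge if $w(k)=o(k)$. This covers all sublinear reinforcements and all self-repelling walks. Faster growth of $w$ can produce other limits.

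\begin{theorem}[Other limit laws]\label{thm:stable}
On the $b$-regular tree, under Assumption A, suppose that $w(k)/k\to\Delta\in(0,\infty]$. Then $q$ is regularly varying with index $-\kappa$, where
\[
\kappa:=\frac{w(1)+(2b-1)w(0)}{2\Delta}\in[0,\infty).
\]
\begin{enumerate}
\item[(i)] If $1<\kappa\le2$ and $\sum_kkq(k)=\infty$, then $(|X_n|-vn)/u_n$ converges in law for a sequence $u_n\gg\sqrt n$ that is regularly varying with index $1/\kappa$. The limit is nondegenerate. It is spectrally negative $\kappa$-stable if $\kappa<2$, and Gaussian if $\kappa=2$.
\item[(ii)] If $\kappa=1$, then $n^{-1}|X_n|\sum_{k\le n}q(k)$ converges in probability to a positive constant.
\item[(iii)] If $0\le\kappa<1$, then $q(n)|X_n|$ converges in law to a positive multiple of the Mittag-Leffler variable with moments $j!/\Gamma(1+j\kappa)$, $j\ge1$. For $\kappa=0$ this variable is exponential.
\end{enumerate}
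\end{theorem}

\begin{remark}
For $w(k)=1+\Delta k$ we have $q(k)\sim Ck^{-\kappa}$ with $\kappa=\frac12+\frac b\Delta$. Hence a transient walk satisfies the FCLT if and only if $\Delta<2b/3$. This includes $\Delta=1$ on the binary and ternary trees, which were not covered in \cite{CTU}. For a nonlinear example, take $w(0)=1$, $w(k)=1+k\log k$ and $b\ge3$. Then $|X_n|/(\log n)^b$ converges in law to an exponential variable.
\end{remark}

We turn to general offspring laws. Let $\zeta$ be the extinction probability, and set
\[
\mu:=f'(\zeta)\in[0,1),\qquad d:=\min\{n\ge0\colon p_n>0\}.
\]
Then $\mu>0$ exactly when $d\le1$. Suppose that $w$ is nondecreasing and concave, so that $\Delta:=\lim_kw(k)/k$ exists in $[0,\infty)$. If $\Delta>0$, the product
\begin{equation}\label{eq:phi}
\varphi(s):=\prod_{j\ge0}\Big(1-\frac s{w(2j+1)}\Big)^{-1}\Big(1+\frac s{w(2j)}\Big)^{-1},\qquad -w(0)<s<w(1),
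\end{equation}
converges. It is log-convex, equals $1$ at $0$, and tends to infinity at both endpoints. So, if $d\le1$, the equation $\mu\varphi(s)=1$ has exactly two roots $-\theta_-<0<\theta_+$. Put $\kappa:=\infty$ if $\Delta=0$, and otherwise
\begin{equation}\label{eq:kappa}
\kappa:=\frac1{2\Delta}\times
\begin{cases}
w(1)+(2d-1)w(0)&\text{if }d\ge2,\\
\theta_++\theta_-&\text{if }d=1,\\
\theta_+&\text{if }d=0.
\end{cases}
\end{equation}

\begin{theorem}[Galton--Watson trees]\label{thm:GW}
Under Assumption A, let $w$ be nondecreasing and concave. Then $v>0$ if and only if $\kappa>1$, and the FCLT holds if and only if $\kappa>2$.
\end{theorem}

For $w(k)=1+\Delta k$, the first assertion is the criterion of \cite{QX}, now with no moment condition beyond $m<\infty$. The exponent for $d=1$ is the analogue of the one found in \cite{Aid} for random environments. The exponent for $d\ge2$ is the analogue of the one-edge exponent of Dirichlet environments \cite{Sab}.

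In place of an environment we use the branching structure of edge local times. This goes back to \cite{KKS,Toth} on $\Z$, and was used on trees by Basdevant and Singh \cite{BS}. We write the local time of an edge as the minimum of two independent variables, one for each side of the edge, and find the tails of both. As in \cite{CTU}, we combine local time estimates with a bound on the range between regenerations.

Below, $C$, $\delta$ and $\eta$ are positive finite constants whose values may change.

\section{Cut times and structure of the proofs}\label{sec:cut}

We use the regeneration structure of Lyons, Pemantle and Peres \cite{LPP}.

\begin{definition}
A time $n\ge1$ is a \emph{cut time} if the edge $\{X_{n-1},X_n\}$ is crossed only once in the whole trajectory. The cut times are denoted by $\tau_1<\tau_2<\cdots$, and $\tau_0:=0$. The \emph{$j$-th block} is the path $(X_n)_{\tau_{j-1}\le n\le\tau_j}$, shifted so that it starts at $\rt$.
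\end{definition}

Let $\beta$ be the probability that $\bX$ never visits $\parent\rt$. Let $\bP^*$ be $\bP$ conditioned on this event. The next statement is standard; a proof is included in Section~\ref{sec:ext}.

\begin{proposition}\label{prop:iid}
We have $\beta>0$. Given that $\Gcal$ is infinite, there are a.s.\ infinitely many cut times, the blocks are independent, and those of index $j\ge2$ have the law of the first block under $\bP^*$. Under $\bP^*$ all blocks are i.i.d.
\end{proposition}

Under $\bP^*$, set
\[
\tau:=\tau_1,\qquad \ell:=|X_\tau|,\qquad \Bcal:=\{X_1,\dots,X_\tau\}\setminus\{\rt\},\qquad \Pi:=\#\Bcal .
\]
The next three theorems are proved in Sections~\ref{sec:range}, \ref{sec:moments} and~\ref{sec:GW}, respectively.

\begin{theorem}\label{thm:range}
Under Assumption A, $\bP^*(\Pi>n)\le Ce^{-\delta\sqrt n}$ for all $n$.
\end{theorem}

\begin{theorem}\label{thm:tau}
On the $b$-regular tree, for each $p\ge1$,
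\[
\bE^*[\tau^p]<\infty\iff\sum_kk^{p-1}q(k)<\infty .
\]
In the setting of Theorem~\ref{thm:stable}, $q$ is regularly varying with index $-\kappa$, and $\bP^*(\tau>n)\sim Cq(n)$.
\end{theorem}

\begin{theorem}\label{thm:tauGW}
In the setting of Theorem~\ref{thm:GW}, for each $p\ge1$, we have $\bE^*[\tau^p]<\infty$ if and only if $p<\kappa$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:GW} follow from these results and the next proposition.

\begin{proposition}\label{prop:reduce}
Almost surely $|X_n|/n\to v=\bE^*[\ell]/\bE^*[\tau]$, which is positive if and only if $\bE^*[\tau]<\infty$. The FCLT holds if and only if $\bE^*[\tau^2]<\infty$.
\end{proposition}

\begin{proof}
Let $R(n):=\max\{j\colon\tau_j\le n\}$. The height of a block is at most its number of edges. By Theorem~\ref{thm:range}, $\ell$ has all moments and $|X_n|-|X_{\tau_{R(n)}}|=O(\log^2R(n))$ a.s. Hence
\begin{equation}\label{eq:XR}
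\frac{|X_n|}{R(n)}\to\bE^*[\ell]\quad\text{a.s.},\qquad\text{and}\qquad\frac{|X_n|-R(n)\bE^*[\ell]}{\sqrt n}\quad\text{is tight}.
\end{equation}
Since $R(n)/n\to1/\bE^*[\tau]$, the first assertion follows.

Suppose that $\bE^*[\tau^2]<\infty$. Apart from the first one, the increments of $(|X_{\tau_j}|-v\tau_j)_j$ are i.i.d., centered and square integrable. They are not constant, because $(\ell,\tau)$ takes both values $(1,1)$ and $(1,3)$ with positive probability. The longest of the first $n$ blocks lasts $o(\sqrt n)$ steps a.s. Donsker's theorem and the time change $R(n)$ give \eqref{eq:fclt}, with $\sigma^2=\bE^*[(\ell-v\tau)^2]/\bE^*[\tau]$.

Conversely, assume \eqref{eq:fclt}. Since $W$ takes negative values, $v>0$. So $\tau_j/j$ has a finite limit, and \eqref{eq:fclt} shows that $(|X_{\tau_j}|-v\tau_j)/\sqrt j$ is tight. Sums of i.i.d.\ variables are tight on this scale only if the summands have finite variance. Thus $\ell-v\tau$ is square integrable, and so is $\tau$.
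\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By \eqref{eq:XR}, it suffices to prove the corresponding statements for $R(n)$. This is a delayed renewal process whose waiting times have the regularly varying tail given by Theorem~\ref{thm:tau}. For $\kappa\in(0,1)\cup(1,2]$ the statements are the classical limit theorems for such processes \cite[XI.5 and XVII.5]{Fel}. For $\kappa=1$, the function $n\mapsto\bE^*[\tau\wedge n]$ is slowly varying. So $\tau$ is relatively stable \cite[Section 8.8]{BGT}, and $R(n)\bE^*[\tau\wedge n]/n\to1$ in probability. This gives (ii).

For $\kappa=0$, fix $x>0$ and take $j=\lfloor x/\bP^*(\tau>n)\rfloor$ independent copies of $\tau$. The probability that none exceeds $n$ tends to $e^{-x}$. Slow variation gives $j\,\bE^*[\tau;\tau\le n]=o(n)$. Therefore the probability that their sum is at most $n$ also tends to $e^{-x}$, and $\bP^*(\tau>n)R(n)$ has an exponential limit.
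\end{proof}

\section{Extension processes and edge local times}\label{sec:ext}

We build the walk by Rubin's construction \cite{Dav}, and use extension processes as in \cite{CKS,CTU}. Label the vertices by Ulam--Harris words, and put
\[
a_j:=w(2j),\qquad c_j:=w(2j+1).
\]
For $x\ne\parent\rt$ and $j\ge0$, let $E_{x,j}$ and $E'_{x,j}$ be independent exponential variables of mean one. Define
\[
D_x(k):=\sum_{j<k}\frac{E_{x,j}}{a_j},\qquad U_x(k):=\sum_{j<k}\frac{E'_{x,j}}{c_j},\qquad Y_x(t):=\sup\{k\colon D_x(k)\le t\}.
\]
By Assumption A, $D_x(\infty)=U_x(\infty)=\infty$ a.s. We drop the subscript to denote generic copies of these and later variables.

The \emph{list} of $x$ consists of the points $U_x(k)$ and $D_y(k)$, for $k\ge1$ and $y$ a child of $x$, in increasing order. Each departure from $x$ uses the first unused point of this list. A point of $U_x$ sends the walk to $\parent x$, and a point of $D_y$ sends it to $y$. When the walk is at $x$ after $j$ jumps from $x$ to a given neighbor, the edge to that neighbor has weight $a_j$ if it leads to a child and $c_j$ if it leads to the parent. By lack of memory, this construction produces the ERRW. Note that if a vertex is visited infinitely often, then so are all vertices.

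Let $\omega_x$ be the data consisting of the tree of descendants of $x$, the clock $U_x$, and the clocks $D_y,U_y$ of all strict descendants $y$. The \emph{extension at $x$} is the walk that starts at $x$, uses these data, and is sent back immediately whenever it reaches $\parent x$. The departures of $\bX$ from $x$ and its descendants form an initial segment of those of the extension. We shall use the following fact repeatedly.
\begin{itemize}
\item[(F)] The path of $\bX$ up to its first visit to $x$ is determined by the data outside $\omega_x$. Given those data and $x\in\Gcal$, the law of $\omega_x$ is that of $\omega_\rt$.
\end{itemize}

Let $N_x\in\Z_+\cup\{\infty\}$ be the number of visits to $\parent x$ made by the extension at $x$. It is a function of $\omega_x$, so it is independent of $D_x$. Also $\beta=\bP(N=0)$. Set
\[
T_x:=D_x(N_x+1),\qquad M_x:=\min\{T_y\colon\parent y=x\},
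\]
with $\min\varnothing=\infty$. After using the point $D_y(k)$, the walk comes back to $\parent y$ if and only if $k\le N_y$. So the extension at $x$ uses exactly those points of the list of $x$ that are at most $M_x$. Therefore
\begin{equation}\label{eq:NM}
\{N_x\ge k\}=\{U_x(k)<M_x\}\quad\text{a.s.}
\end{equation}
It follows that the tails $F(t):=\bP(T>t)$ and $G(k):=\bP(N\ge k)$ are positive and satisfy
\begin{equation}\label{eq:FG}
F(t)=\bE\big[G(Y(t))\big],\qquad G(k)=\bE\big[f\big(F(U(k))\big)\big].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Suppose that $\beta=0$. Then $M_\rt>U_\rt(1)$ a.s. These variables are independent and $U_\rt(1)$ is unbounded, so $M_\rt=\infty$ and $N_\rt=\infty$ a.s. This contradicts Assumption A.

On an infinite tree the walk has infinite range. By (F), each first visit to a vertex is a cut time with conditional probability $\beta$. L\'evy's zero--one law then gives infinitely many cut times. Finally, the event $\{\tau_j=n,X_n=x\}$ has the form $H\cap\{N_x=0\}$, where $H$ depends on the path up to time $n$ and implies that $x$ is first visited at time $n$. By (F), given the first $j$ blocks, the shifted future has law $\bP^*$.
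\end{proof}

In particular, $N_\rt=\infty$ a.s.\ exactly when $\Gcal$ is finite. Hence
\begin{equation}\label{eq:Flimit}
F(t)\downarrow\zeta\quad\text{and}\quad f'(F(t))\downarrow\mu\qquad\text{as }t\to\infty.
\end{equation}

\begin{remark}\label{rem:root}
If the edge above $\rt$ starts with weight $w(0)$, or is absent, only $U_\rt$ changes. Transience is still equivalent to $\bP(N=0)>0$, and the blocks after the first keep their law. So our theorems apply to these conventions too.

The sufficient condition for transience stated in the introduction comes from the branching comparison of \cite{Coll06b}. The edges $\{\parent y,y\}$ with $D_y(1)<U_{\parent y}(1)$ generate a branching process from $\rt$ with mean $ma_0/(a_0+c_0)$. If the walk reaches $\parent\rt$, it has first visited every member of this process. So $N_\rt=0$ whenever the process survives.
\end{remark}

For the following definitions, stop $\bX$ when it reaches $\parent\rt$. This changes nothing under $\bP^*$. Let $Z_x$ be the number of jumps from $\parent x$ to $x$, with $Z_\rt:=1$. Define $K_\rt:=1$ and, for each child $y$ of $x$,
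\begin{equation}\label{eq:K}
K_y:=Y_y\Big(U_x(K_x)\wedge\min\{T_z\colon\parent z=x,\ z\ne y\}\Big).
\end{equation}
The variable $K_y$ is finite and does not depend on $\omega_y$. It counts the jumps to $y$ that the walk would make if $y$ were a leaf.

\begin{lemma}\label{lem:Z}
Almost surely, $Z_x=K_x\wedge(N_x+1)$ for all $x\ne\parent\rt$.
\end{lemma}

\begin{proof}
The identity holds at $\rt$. Assume it at $x$. If $K_x\le N_x$, the walk enters the subtree of $x$ exactly $K_x$ times and leaves it each time. It therefore uses the list of $x$ up to $U_x(K_x)$, and $U_x(K_x)<M_x$. If $K_x>N_x$, it follows the whole extension at $x$. It then uses the list up to $M_x$, and $M_x\le U_x(K_x)$. In both cases, for each child $y$ of $x$,
\[
Z_y=Y_y\big(U_x(K_x)\wedge M_x\big)=K_y\wedge Y_y(T_y)=K_y\wedge(N_y+1).\qedhere
\]
\end{proof}

Let $V_n$ be the number of visited vertices at level $n$. By (F), each newly visited one has conditional probability $\beta$ of keeping the walk in its subtree forever. So, as in \cite{Aid,CTU},
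\begin{equation}\label{eq:V}
\bP(V_n>j)\le(1-\beta)^j .
\end{equation}
For $k\ge1$, set
\[
\pi_n(k):=\bE\big[\#\{x\colon|x|=n,\ K_x=k\}\big],\qquad\bar\pi_n(k):=\sum_{l\ge k}\pi_n(l).
\]
Then $\pi_0$ is the unit mass at $1$, and $\bar\pi_n(1)=\bE[V_n]\le1/\beta$. By \eqref{eq:K}, $K_y\ge l$ means that $D_y(l)$ precedes $U_x(K_x)$ and the variables $T_z$ of all siblings $z$ of $y$. Summing over $y$ and averaging over the number of children gives
\begin{equation}\label{eq:pi}
\bar\pi_{n+1}(l)=\sum_{k\ge1}\pi_n(k)\,\bE\Big[f'\big(F(D(l))\big)\one_{\{D(l)<U(k)\}}\Big],\qquad l\ge1 .
\end{equation}

\section{Proof of Theorem~\ref{thm:range}}\label{sec:range}

We first show that a walk which goes deep is unlikely to come back. The proof is a version of the classical contraction argument for monotone concave maps.

\begin{lemma}\label{lem:deep}
There is $\eta\in(0,1)$ such that, for all $n$, the probability that $\bX$ visits $\parent\rt$, but reaches level $n$ before doing so, is at most $(1-\eta)^n$.
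\end{lemma}

\begin{proof}
For $k\ge1$, let $\gamma_n(k)$ be the probability that the extension at $\rt$ reaches level $n$ before its $k$-th visit to $\parent\rt$. Put $\gamma_n(0):=0$ and $\gamma:=1-G$. If $N_\rt<k$, the extension reaches every level without making $k$ such visits. Hence $\gamma\le\gamma_n$. Also $\gamma_0\le\gamma/\beta$. Define
\[
g(z):=1-f(1-z),\qquad H_n(t):=\bE[\gamma_n(Y(t))],\qquad H(t):=\bE[\gamma(Y(t))]=1-F(t).
\]
The event defining $\gamma_{n+1}(k)$ occurs if and only if, for some child $x$ of $\rt$, the extension at $x$ reaches level $n+1$ during one of its first $Y_x(U_\rt(k))$ excursions. Indeed, the walk performs all these excursions unless one of them is infinite, and an infinite excursion reaches level $n+1$. Together with \eqref{eq:FG}, this gives
\[
\gamma_{n+1}(k)=\bE\big[g\big(H_n(U(k))\big)\big],\qquad\gamma(k)=\bE\big[g\big(H(U(k))\big)\big].
\]
The function $g$ is increasing and strictly concave, with $g(0)=0$. So $\tilde g(z):=g(z)-zg'(z)$ is increasing, and positive for $z>0$. Since $H(t)\ge\beta(1-e^{-a_0t})$, we have $\eta:=\bE[\tilde g(H(U(1)))]\in(0,1)$.

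Suppose that $\gamma_n\le(1+\eps)\gamma$. Then $H_n\le(1+\eps)H$, and concavity gives $g(H_n)\le g(H)+\eps Hg'(H)$. Since $H$ is nondecreasing and $\gamma\le1$, we obtain for $k\ge1$
\[
\gamma_{n+1}(k)\le\gamma(k)+\eps\big(\gamma(k)-\eta\big)\le\big(1+\eps(1-\eta)\big)\gamma(k).
\]
Starting from $\eps=1/\beta-1$, we get $\gamma_n(1)-\beta\le(1-\eta)^n$. The left side is the probability in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $n_1:=1$. Given $n_i$, let $x_i$ be the first vertex visited at level $n_i$, if there is one. If $N_{x_i}=0$, stop and set $I:=i$. Otherwise let $J_i$ be the largest depth below $x_i$ attained before the walk returns to the parent of $x_i$, and put $n_{i+1}:=n_i+J_i+1$. At the time of that return, level $n_{i+1}$ has not been reached. So (F) applies at each attempt, and $I<\infty$ a.s.\ on $\{N_\rt=0\}$.

Let $J$ be the largest level reached by $\bX$ before its first visit to $\parent\rt$. By Lemma~\ref{lem:deep} and dominated convergence, $\bE[e^{s(J+1)};N_\rt\ge1]$ tends to $1-\beta$ as $s\downarrow0$. Fix $s>0$ for which it is less than one. Then
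\[
\bE[e^{sn_I};N_\rt=0]\le e^s\sum_{i\ge0}\bE[e^{s(J+1)};N_\rt\ge1]^i<\infty .
\]
The hitting time of level $n_I$ is a cut time, so $\Pi\le V_1+\dots+V_{n_I}$. By \eqref{eq:V},
\[
\bP^*(\Pi>j^2)\le\bP^*(n_I>j)+\sum_{n=1}^j\bP^*(V_n>j)\le Ce^{-sj}+\beta^{-1}j(1-\beta)^j.\qedhere
\]
\end{proof}

\section{Moments between cut times}\label{sec:moments}

Under $\bP^*$, let $B_k:=\#\{x\in\Bcal\colon Z_x\ge k\}$. Let $Z^{(1)}\ge Z^{(2)}$ be the two largest terms of $(Z_x)_{x\in\Bcal}$, with $Z^{(2)}:=0$ if $\Pi=1$. For $x\in\Bcal$, the edge above $x$ is crossed $2Z_x$ or $2Z_x-1$ times, and all these crossings occur by time $\tau$. Hence
\begin{equation}\label{eq:tauZ}
\sum_{x\in\Bcal}Z_x\le\tau\le2\Pi Z^{(1)},\qquad 2Z^{(1)}-1\le\tau\le2Z^{(1)}+2\Pi Z^{(2)} .
\end{equation}
We first express $\bE^*[B_k]$ through $G$ and $\pi_n$. We then find its asymptotics when $d\ge2$ and $w$ is unbounded. Finally we show that $\bP^*(B_k\ge2)$ is much smaller on a regular tree.

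\begin{lemma}\label{lem:density}
For each $k\ge1$ the limit $\bar\pi(k):=\lim_n\frac1n\sum_{i=1}^n\bar\pi_i(k)$ exists, and
\begin{equation}\label{eq:density}
\bE^*[B_k]=\beta^{-1}\bE^*[\ell]\;G(k-1)\,\bar\pi(k).
\end{equation}
\end{lemma}

\begin{proof}
Let $S_n:=\#\{x\colon1\le|x|\le n,\ Z_x\ge k\}$. By Lemma~\ref{lem:Z} and the independence of $K_x$ and $N_x$,
\[
\bE[S_n]=G(k-1)\sum_{i=1}^n\bar\pi_i(k).
\]
On $\{N_\rt\ge1\}$ the stopped walk has finite range, so $S_n/n\to0$. On $\{N_\rt=0\}$ the blocks are i.i.d., and the $j$-th one has height $o(j)$. The law of large numbers then gives $S_n/n\to\bE^*[B_k]/\bE^*[\ell]$ a.s. By \eqref{eq:V}, $S_n/n$ is bounded in $L^2$, so its expectation converges as well.
\end{proof}

Write $\pi(k):=\bar\pi(k)-\bar\pi(k+1)$. Since $B_1\ge1$, we have $\bar\pi(1)>0$. Define the Markov operator $Q$ on $\Z_+$ by
\[
Qu(k):=\bE\big[u\big(Y(U(k))\big)\big].
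\]

\begin{lemma}\label{lem:lyap}
Let $u\colon\Z_+\to[0,\infty)$ be nondecreasing and positive on $\{1,2,\dots\}$. Suppose that $\limsup_kQu(k)/u(k)<1/\mu$, where $1/0=\infty$. Then $\bar\pi(k)\le C/u(k)$ for $k\ge1$.
\end{lemma}

\begin{proof}
The function $Qu$ is nondecreasing, so it is finite everywhere. Choose $\mu'>\mu$ such that $\mu'Qu\le(1-\eta)u+C$. By \eqref{eq:Flimit}, there is $t_0$ with $f'(F(t))\le\mu'+m\one_{\{t\le t_0\}}$. Then \eqref{eq:pi} gives
\[
\bar\pi_{n+1}(l)\le\mu'\sum_k\pi_n(k)\,\bP\big(Y(U(k))\ge l\big)+\frac m\beta\,\bP\big(Y(t_0)\ge l\big).
\]
Multiply by $u(l)-u(l-1)$ and sum over $l\ge1$. We have $\bE[u(Y(t_0))]\le Qu(1)/\bP(U(1)>t_0)<\infty$. So $I_n:=\sum_k\pi_n(k)u(k)$ satisfies $I_{n+1}\le(1-\eta)I_n+C$. Hence $I_n$ is bounded, and $\bar\pi_n(k)\le I_n/u(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau} for bounded $w$]
Here $q$ decays exponentially, so we must show that $\tau$ has all moments. Consider the merged points of $D$ and $U$ that lie after $D(k)$, up to and including $U(k)$. Each belongs to $U$ with conditional probability $c_j/(c_j+a_i)$ for some $j<k\le i$. This is at least $1/2$ if $w$ is nonincreasing, and at least $w(0)/(2\sup w)$ if $w$ is nondecreasing. Thus $Y(U(k))-k$ is stochastically dominated by a sum of $k$ i.i.d.\ geometric variables.

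It follows that $u(k)=k^p$ satisfies $Qu\le Cu$, for any $p\ge1$. Since $\mu=0$, Lemmas~\ref{lem:density} and~\ref{lem:lyap} give $\bP^*(Z^{(1)}\ge k)\le Ck^{-p}$. We conclude by \eqref{eq:tauZ} and Theorem~\ref{thm:range}.
\end{proof}

In the rest of this section $w$ is unbounded, hence nondecreasing, and $d\ge2$. Set
\[
\lambda:=c_0+(2d-1)a_0,
\]
and define $r$ and $q$ as in \eqref{eq:q}, with $d$ in place of $b$.

\begin{definition}\label{def:rate}
Let $\theta\ge0$. A nonnegative function $\psi(t)$ of $t\ge0$ has \emph{rate $\theta$} if $\psi(t)\le C_\eps e^{-(\theta-\eps)t}$ for every $\eps>0$. A nonnegative sequence $\psi(k)$ has \emph{rate $\theta$} if $\psi(k)\le C_\eps e^{-(\theta-\eps)A(k)}$ for every $\eps>0$.
\end{definition}

Proposition~\ref{prop:app} in the Appendix describes how the clocks $D$ and $U$ transfer rates between functions and sequences. Its part (a) gives
\begin{equation}\label{eq:qrate}
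q(k)=e^{-(\lambda+o(1))A(k)} .
\end{equation}

\begin{proposition}\label{prop:F}
As $t\to\infty$ and $k\to\infty$,
\[
F(t)\sim Ct^{r_0}e^{-a_0t},\qquad G(k)\sim CA(k)^{dr_0}\prod_{j<k}\frac{c_j}{c_j+da_0} .
\]
\end{proposition}

\begin{proof}
We first show that $F$ has some positive rate. For large $t$, choose $k=k(t)$ with $A(k)\sim5t/6$. By the definition of $T$, by \eqref{eq:FG}, and because $f(z)\le z^2$,
\[
F(t)\le\bP(D(k)>t)+G(k)\le\bP(D(k)>t)+\bP(U(k)\le2t/3)+F(2t/3)^2 .
\]
Proposition~\ref{prop:app}(a) and Markov's inequality yield
\[
F(t)\le F(2t/3)^2+Ce^{-\delta t}.
\]
Since $\zeta=0$, we can choose $t_0$ with $F(2t_0/3)\le1/4$ and $Ce^{-\delta t_0/2}\le1/4$. Then choose $\theta\in(0,\delta/2]$ with $e^{-\theta t_0}\ge1/2$. The bound $F(t)\le\frac12e^{-\theta t}$ holds on $[2t_0/3,t_0]$. If $t\ge t_0$ and it holds at $2t/3$, then
\[
F(t)\le\tfrac14e^{-4\theta t/3}+\tfrac14e^{-\delta t/2}\le\tfrac12e^{-\theta t}.
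\]
So it holds for all $t\ge2t_0/3$.

Now suppose that $F$ has rate $\theta>0$. By \eqref{eq:FG} and Proposition~\ref{prop:app}(b), $G$ has rate $d\theta$. Since
\[
F(t)=\sum_{k\ge1}\bP(N+1=k)\,\bP(D(k)>t),
\]
part (c) of that proposition shows that $F$ has rate $(d\theta)\wedge a_0$. After finitely many iterations, $F$ has rate $a_0$ and $G$ has rate $da_0>a_0$. The second assertion of (c) gives the asymptotics of $F$. Those of $G$ follow from (b), since $f(z)\sim p_dz^d$ as $z\to0$.
\end{proof}

\begin{proposition}\label{prop:one}
As $k\to\infty$, $\bE^*[B_k]\sim Cq(k)$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:pi} can be written as
\begin{equation}\label{eq:pipsi}
\bar\pi_{n+1}(l)=\bE[\psi_n(D(l))],\qquad\psi_n(t):=f'(F(t))\sum_k\pi_n(k)\,\bP(U(k)>t).
\end{equation}
Since $f'(z)\le mz^{d-1}$, the function $f'\circ F$ has rate $(d-1)a_0$. Suppose that $\sup_n\bar\pi_n(k)$ has rate $\theta$; this is true for $\theta=0$. By Proposition~\ref{prop:app}(b) and (c), it then has rate $(\theta\wedge c_0)+(d-1)a_0$. After finitely many iterations it has rate $c_0+(d-1)a_0$, which exceeds $c_0$.

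In particular the measures $\pi_n$ are tight, and we may take Ces\`aro limits in \eqref{eq:pipsi}. Thus $\bar\pi(l)=\bE[\psi(D(l))]$, where $\psi$ is defined like $\psi_n$ with $\pi$ in place of $\pi_n$. Since $\pi\ne0$, this identity shows that $\pi$ has unbounded support. Propositions~\ref{prop:F} and~\ref{prop:app}(c) give
\[
\psi(t)\sim Ct^{(d-1)r_0+r_1}e^{-(c_0+(d-1)a_0)t}.
\]
By Proposition~\ref{prop:app}(b),
\[
\bar\pi(k)\sim CA(k)^{(d-1)r_0+r_1}\prod_{j<k}\frac{a_j}{a_j+c_0+(d-1)a_0}.
\]
Now multiply by $G(k-1)$ and use \eqref{eq:density}.
\end{proof}

\begin{proposition}\label{prop:two}
On the $b$-regular tree, $\bP^*(B_k\ge2)$ has rate $\lambda+(b-1)a_0$.
\end{proposition}

\begin{proof}
We first bound the probability of one large local time without using a given subtree, which costs at most $a_0$ in the rate. A second large local time then adds $ba_0$ to the rate.

\emph{Step 1: one edge, with a subtree ignored.} Fix an integer $L\ge2+c_0/a_0$. A \emph{segment} is a descending path $x_0,\dots,x_j$ with $1\le j\le L$, together with a marked vertex $z$ that is a child of some $x_i$ and is not on the path. Replace $T_z$ by $\infty$, and run the recursion \eqref{eq:K} along the path. Start it from $K'_0:=\infty$ if $j=L$, and from $K'_0:=1$ if $j<L$. Denote the resulting values by $K'_1,\dots,K'_j$. Call the segment \emph{heavy} if
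\[
K'_j\ge k\qquad\text{and}\qquad U_{x_j}(k-1)<T_y\ \text{ for every child $y\ne z$ of $x_j$}.
\]
This event depends only on $\omega_{x_0}$ and is independent of $\omega_z$. We claim that its probability has rate $\lambda-a_0$.

Let $e_i$ be the number of unmarked siblings of $x_i$. Then
\[
\bP(K'_i\ge k)=\bE[\psi(D(k))],\qquad\text{where }\psi(t)=F(t)^{e_i}\,\bP\big(U(K'_{i-1})>t\big).
\]
So, if the tail of $K'_{i-1}$ has rate $\theta$, the tail of $K'_i$ has rate $(\theta\wedge c_0)+e_ia_0$. If $j<L$, we may start from rate $c_0$. If $j=L$, we start from rate $0$, and $e_i\ge1$ for all but at most one $i$. In both cases the tail of $K'_{j-1}$ has rate $c_0$, and that of $K'_j$ has rate $c_0+e_ja_0$.

The second condition for heaviness is independent of the first. Its probability is $\bE[F(U(k-1))^{e}]$, where $e$ is the number of unmarked children of $x_j$, and this has rate $ea_0$. Since $e_j+e\ge2b-2$, the claim follows.

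\emph{Step 2: union bounds over visited vertices.} Put $n_k:=\lceil A(k)^3\rceil$. Call a vertex \emph{early} if it is among the first $n_k$ distinct vertices visited. For measurable sets $H,H'$ of data, (F) gives
\begin{equation}\label{eq:early1}
\bP(\omega_x\in H\text{ for some early }x)\le n_k\,\bP(\omega_\rt\in H).
\end{equation}
Similarly, the probability that there are early vertices $x,y$ with disjoint subtrees, $\omega_x\in H$ and $\omega_y\in H'$, is at most
\begin{equation}\label{eq:early2}
n_k^2\,\bP(\omega_\rt\in H)\,\bP(\omega_\rt\in H').
\end{equation}
To see this, fix the ranks of $x$ and $y$ in the order of visits, and apply (F) first to the later vertex. The data of the earlier vertex lie outside those of the later one.

\emph{Step 3: two edges.} By Theorem~\ref{thm:range}, $\bP^*(\Pi\ge n_k)$ has every rate. Suppose that $B_k\ge2$ and $\Pi<n_k$. Then there are distinct early vertices $x,y$ with $Z_x,Z_y\ge k$ and $|y|\ge|x|\ge1$. By Lemma~\ref{lem:Z}, $N_y\ge k-1$. Let $x_0$ be the ancestor of $x$ at distance $L\wedge|x|$. It is early, and it equals $\rt$ if this distance is less than $L$. By Lemma~\ref{lem:Z}, \eqref{eq:NM} and the monotonicity of \eqref{eq:K}, the path from $x_0$ to $x$ is heavy for every choice of the mark. The vertex $y$ is neither $x$ nor an ancestor of $x$, so there are two cases.

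Suppose first that $y$ is a descendant of $x_0$. Choose the mark $z$ so that $y$ lies in the subtree of $z$. Then $y$ is among the first $n_k$ vertices of this subtree visited by the extension at $z$. The existence of such a vertex with $N_y\ge k-1$ is determined by $\omega_z$. By \eqref{eq:early1} it has probability at most $n_kG(k-1)$, and it is independent of heaviness. Sum over the boundedly many segments starting at a given vertex, and apply \eqref{eq:early1} to $x_0$. This case therefore has probability at most
\[
Cn_k^2\,G(k-1)\max_{\text{segments}}\bP(\text{the segment is heavy}).
\]
In the remaining case the subtrees of $x_0$ and $y$ are disjoint, and \eqref{eq:early2} gives the same bound. The bound has rate $ba_0+\lambda-a_0$. Since $\bP^*\le\bP/\beta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau} for unbounded $w$]
With $n_k$ as above,
\[
0\le\bE^*[B_k]-\bP^*(B_k\ge1)\le n_k\,\bP^*(B_k\ge2)+\bE^*[\Pi;\Pi>n_k].
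\]
The right side has rate $\lambda+(b-1)a_0$. By \eqref{eq:qrate} and Propositions~\ref{prop:one} and~\ref{prop:two}, there is $\eta>0$ such that
\begin{equation}\label{eq:Z12}
\bP^*(Z^{(1)}\ge k)\sim Cq(k),\qquad\bP^*(Z^{(2)}\ge k)\le Cq(k)^{1+\eta}.
\end{equation}
Thus $\sum_kk^{p-1}q(k)<\infty$ if and only if $Z^{(1)}\in L^p$. By \eqref{eq:tauZ}, this is necessary for $\tau\in L^p$. Conversely, if $Z^{(1)}\in L^p$, then $q(k)=O(k^{-p})$, so $Z^{(2)}\in L^{p'}$ for some $p'>p$. H\"older's inequality and Theorem~\ref{thm:range} give $\Pi Z^{(2)}\in L^p$. Hence $\tau\in L^p$ by \eqref{eq:tauZ}.

Now let $w(k)/k\to\Delta\in(0,\infty]$. The logarithm of the $j$-th factor in \eqref{eq:q} is $-(\kappa+o(1))/j$. Also, $A(k)\to\infty$ and
\begin{equation}\label{eq:Aslow}
A(n)-A(k)\le C+C\log(n/k)\qquad\text{for }1\le k\le n.
\end{equation}
So $A$ is slowly varying and $q$ is regularly varying with index $-\kappa$. Fix $\eps>0$ and put $k:=\lfloor\eps n/A(n)^3\rfloor$. By \eqref{eq:Aslow}, $k\to\infty$ and $A(k)\sim A(n)$. Therefore, by \eqref{eq:qrate} and \eqref{eq:Z12},
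\[
\bP^*(\Pi Z^{(2)}>\eps n)\le\bP^*\big(\Pi>A(n)^3\big)+\bP^*(Z^{(2)}\ge k)=o(q(n)).
\]
Combine this with \eqref{eq:tauZ} and the regular variation of $q$, and let $\eps\downarrow0$. We obtain $\bP^*(\tau>n)\sim\bP^*(2Z^{(1)}>n)\sim Cq(n)$.
\end{proof}

\section{Galton--Watson trees}\label{sec:GW}

This section proves Theorem~\ref{thm:tauGW}, so $w$ is nondecreasing and concave. It suffices to show that
\begin{align}
\bE^*[B_k]&=O(k^{-p})&&\text{for every }p<\kappa,\label{eq:up}\\
\sum_kk^{\kappa-1}\bE^*[B_k]&=\infty&&\text{if }\kappa<\infty.\label{eq:low}
\end{align}
Indeed, \eqref{eq:up} gives $Z^{(1)}\in L^p$ for all $p<\kappa$. The same then holds for $\tau\le2\Pi Z^{(1)}$, by H\"older's inequality. If $p\ge\kappa\vee1$, then $\tau^p\ge\sum_{x\in\Bcal}Z_x^p$, and this sum has infinite mean by \eqref{eq:low}.

For $-a_0<s<c_0$, define
\[
h_s(k):=\prod_{j<k}\Big(1+\frac s{a_j}\Big),\qquad\varphi_k(s):=\prod_{j<k}\Big(1-\frac s{c_j}\Big)^{-1}\Big(1+\frac s{a_j}\Big)^{-1}.
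\]
The process $Y$ is a pure birth process with rates $a_j$. The quantity $e^{-st}h_s(k)\bP(Y(t)=k)$ is the probability that a pure birth process with rates $a_j+s$ equals $k$ at time $t$. That process does not explode, so $\bE[h_s(Y(t))]=e^{st}$. Taking $t=U(k)$ gives
\begin{equation}\label{eq:eigen}
Qh_s(k)=\bE\big[e^{sU(k)}\big]=\varphi_k(s)\,h_s(k).
\end{equation}

\begin{proposition}\label{prop:sub}
If $\Delta=0$, then $\bar\pi(k)=O(k^{-p})$ for every $p>0$.
\end{proposition}

\begin{proof}
Let $u(0):=0$ and $u(k):=\prod_{j=1}^{k-1}(1+p/j)$ for $k\ge1$, so that $u(k)\asymp k^p$. Put $s_k:=pa_k/k$, which tends to $0$. By concavity, $a_j/j$ is nonincreasing. So $s_k/a_j\le p/j$ for $1\le j\le k$, and $s_k/a_j\ge p/j$ for $j\ge k$. It follows that
\[
\frac{u(l)}{u(k)}\le\frac{h_{s_k}(l)}{h_{s_k}(k)}\qquad\text{for all }l\ge0 .
\]
For large $k$, \eqref{eq:eigen} and $c_j\ge a_j$ then give
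\[
\frac{Qu(k)}{u(k)}\le\varphi_k(s_k)\le\prod_{j<k}\Big(1-\frac{s_k^2}{a_j^2}\Big)^{-1}.
\]
For $1\le j<k$ we have $s_k^2/a_j^2\le p^2/j^2$. So $\sum_{j<k}s_k^2/a_j^2\to0$ by dominated convergence, and the product tends to $1$. Since $\mu<1$, Lemma~\ref{lem:lyap} applies.
\end{proof}

By \eqref{eq:density}, this settles the case $\Delta=0$. From now on $\Delta>0$. Concavity gives $w(k)\ge\Delta k$, and hence
\begin{equation}\label{eq:Alog}
A(k)\sim\frac{\log k}{2\Delta},\qquad A(k)\le\frac{\log k}{2\Delta}+C .
\end{equation}
Moreover $\sum_{j\ge k}a_j^{-2}=O(1/k)$ and $0\le\sum_{j\ge k}(1/a_j-1/c_j)\le1/a_k$. So, for fixed $s$,
\begin{equation}\label{eq:hphi}
h_s(k)\asymp e^{sA(k)},\qquad\varphi_k(s)=\varphi(s)\big(1+O(1/k)\big).
\end{equation}

\begin{proposition}\label{prop:piGW}
Let $d\le1$. Then $\bar\pi(k)=O(e^{-sA(k)})$ for $0<s<\theta_+$, and $\sum_k\pi(k)e^{\theta_+A(k)}=\infty$.
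\end{proposition}

\begin{proof}
If $0<s<\theta_+$, then $\mu\varphi(s)<1$, and Lemma~\ref{lem:lyap} applies to $h_s$. This proves the first assertion. As $\bar\pi(1)>0$, it also shows that $\pi(k_1)>0$ for some $k_1$.

Fix $s\in(0,\theta_+)$ with $\theta_+-s<2\Delta$. Then $h_{\theta_+}(k)/k=o(h_s(k))$. By \eqref{eq:eigen} and \eqref{eq:hphi}, for large $k$,
\[
\mu Qh_{\theta_+}(k)\ge(1-C/k)\,h_{\theta_+}(k),\qquad\mu Qh_s(k)\le(1-\eta)\,h_s(k).
\]
So there is $k_0>k_1$ such that, for every $C_1\ge1$, the function $\tilde u:=h_{\theta_+}-C_1h_s$ satisfies $\mu Q\tilde u\ge\tilde u$ on $[k_0,\infty)$. Choose $C_1$ so that $\tilde u\le0$ on $[0,k_0)$, and let $u:=\tilde u\vee0$. Then $\mu Qu\ge u$ everywhere. The inequality is strict at $k_1$, because $u(k_1)=0$ while $u(k)>0$ for large $k$.

In \eqref{eq:K}, count only those children $y$ all of whose siblings have finite subtrees. This gives, for $l\ge1$,
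\[
\pi_{n+1}(l)\ge\mu\sum_k\pi_n(k)\,\bP\big(Y(U(k))=l\big).
\]
By Fatou's lemma the same inequality holds with $\pi$ on both sides. Since $u(0)=0$, we obtain $\sum_k\pi(k)u(k)\ge\mu\sum_k\pi(k)Qu(k)$. In view of the strict inequality at $k_1$, this is possible only if $\sum_k\pi(k)u(k)=\infty$. Finally, $u\le h_{\theta_+}$.
\end{proof}

\begin{proposition}\label{prop:GGW}
Let $d=1$. Then $G(k)=O(e^{-sA(k)})$ for $0<s<\theta_-$, and $G(k)\ge\delta e^{-\theta_-A(k)}$.
\end{proposition}

\begin{proof}
We use the following maximum principle. Let $u$ be bounded and $0<\mu'<1$. If $u\le0$ on $[0,k_0)$ and $u\le\mu'Qu$ on $[k_0,\infty)$, then $\sup u^+\le\mu'\sup u^+$, and so $u\le0$ everywhere.

Here $\zeta=0$ and $\mu=p_1$. Fix $s\in(0,\theta_-)$, and choose $\mu'\in(\mu,1)$ with $\mu'\varphi(-s)<1$. There is $t_0$ such that $f(F(t))\le\mu'F(t)$ for $t>t_0$. By \eqref{eq:FG}, Markov's inequality and \eqref{eq:eigen},
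\[
G(k)\le\mu'QG(k)+\bP(U(k)\le t_0)\le\mu'QG(k)+Ch_{-s}(k).
\]
For some $k_0$ we have $\mu'Qh_{-s}\le(1-\eta)h_{-s}$ on $[k_0,\infty)$. If $C_1$ is large, the maximum principle therefore applies to $G-C_1h_{-s}$. This proves the upper bound.

For the lower bound, $f(z)\ge\mu z$ gives $G\ge\mu QG$. Fix $s\in(\theta_-,a_0)$ with $s-\theta_-<2\Delta$. Then $\mu\varphi(-s)>1$ and $h_{-\theta_-}(k)/k=o(h_{-s}(k))$. By \eqref{eq:eigen} and \eqref{eq:hphi}, the bounded function $\tilde u:=h_{-\theta_-}+h_{-s}$ satisfies $\mu Q\tilde u\ge\tilde u$ on some interval $[k_0,\infty)$. Since $G>0$, the maximum principle applies to $\delta\tilde u-G$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tauGW}]
It remains to check \eqref{eq:up} and \eqref{eq:low} for $\Delta>0$.

If $d\ge2$, then \eqref{eq:qrate} and \eqref{eq:Alog} give $q(k)=k^{-\kappa+o(1)}$. The inequality $(1+x)^{-1}\ge e^{-x}$ gives $q(k)\ge\delta e^{-\lambda A(k)}\ge\delta k^{-\kappa}$. Both claims follow from Proposition~\ref{prop:one}.

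If $d\le1$, then \eqref{eq:up} follows from \eqref{eq:density}, \eqref{eq:Alog} and the upper bounds in Propositions~\ref{prop:piGW} and~\ref{prop:GGW}; for $d=0$ we use $G\le1$. By Proposition~\ref{prop:piGW} and \eqref{eq:Alog},
\[
\sum_kk^{\theta_+/(2\Delta)-1}\,\bar\pi(k)=\infty .
\]
If $d=0$, then $G(k-1)\ge\zeta>0$. If $d=1$, then $G(k-1)\ge\delta k^{-\theta_-/(2\Delta)}$, by Proposition~\ref{prop:GGW} and \eqref{eq:Alog}. In both cases \eqref{eq:density} gives \eqref{eq:low}.
\end{proof}

\section{Appendix}

Let $w$ be nondecreasing and unbounded, with $\sum_k1/w(k)=\infty$. Rates are understood as in Definition~\ref{def:rate}.

\begin{proposition}\label{prop:app}
Let $(S,(e_j),r_*)$ be either $(D,(a_j),r_0)$ or $(U,(c_j),r_1)$.
\begin{enumerate}
\item[(a)] For fixed $s<e_0$, we have $\bE[e^{sS(k)}]=\prod_{j<k}e_j/(e_j-s)=e^{(s+o(1))A(k)}$.
\item[(b)] Let $\psi\ge0$ be bounded. If $\psi$ has rate $\theta$, so does the sequence $\bE[\psi(S(k))]$. If $\psi(t)\sim t^ie^{-\theta t}$ with $i\ge0$ and $\theta>0$, then
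\[
\bE[\psi(S(k))]\sim A(k)^i\prod_{j<k}\frac{e_j}{e_j+\theta}.
\]
\item[(c)] Let $\nu$ be a finite measure on $\Z_+$ whose tail $\nu([k,\infty))$ has rate $\theta$. Then the function $\sum_k\nu(k)\bP(S(k)>t)$ has rate $\theta\wedge e_0$. If $\theta>e_0$ and $\nu$ has unbounded support, this function is asymptotic to $Ct^{r_*}e^{-e_0t}$.
\end{enumerate}
The assertions about rates hold uniformly over families that satisfy the hypotheses with the same constants.
\end{proposition}

\begin{proof}
(a) Since $a_j\le c_j\le a_{j+1}$, we have $\sum_{j<k}1/e_j=A(k)+O(1)$. The claim follows because $e_j\to\infty$ and $A(k)\to\infty$.

(b) The first assertion follows from (a). For the second, tilt the law of $S(k)$ by $e^{-\theta S(k)}$. Under the tilted law, $S(k)$ is a sum of independent exponentials with parameters $e_j+\theta$. Its mean is asymptotic to $A(k)$ and its variance is $O(A(k))$. By Minkowski's inequality, each of its $L^p$ norms is $O(A(k))$. Hence $S(k)/A(k)\to1$ in every $L^p$. Since $e^{\theta t}\psi(t)\le C(1+t)^i$, the tilted mean of $e^{\theta S(k)}\psi(S(k))$ is asymptotic to $A(k)^i$.

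(c) The case $\theta=0$ is trivial. Otherwise $\sum_k\nu(k)e^{sA(k)}<\infty$ for every $s<\theta$, and the first assertion follows from (a) and Markov's inequality.

For the second assertion, let $\Psi(t):=\bP(S(r_*+1)>t)$ for $t\in\mathbb R$. This is the tail of a gamma variable: for $t\ge0$,
\[
\Psi(t)=e^{-e_0t}\sum_{i=0}^{r_*}\frac{(e_0t)^i}{i!}.
\]
The function $e^{e_0t}\Psi(t)$ is nondecreasing on $\mathbb R$. So, for $x\ge0$, the ratio $\Psi(t-x)/\Psi(t)$ is at most $e^{e_0x}$, and it tends to $e^{e_0x}$ as $t\to\infty$. For $k>r_*$, condition on $S(k)-S(r_*+1)$. We find that $\bP(S(k)>t)/\Psi(t)$ is bounded by, and converges to,
\[
\prod_{r_*<j<k}\frac{e_j}{e_j-e_0}=e^{(e_0+o(1))A(k)} .
\]
For $k\le r_*$ the ratio is at most $1$ and tends to $0$. These bounds are $\nu$-summable because $\theta>e_0$, so dominated convergence applies. The limit is positive because $\nu$ charges some $k>r_*$.
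\end{proof}

\end{document}
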